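\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Counting the Intensive Parameters of Nonextensive Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling postulates of Velazquez and Guzm\'an call for a generalized
canonical ensemble whose intensive parameters enter linearly and which is
equivalent to the microcanonical one. We find the least number of
parameters with which a single such ensemble reproduces every state of
every system with $n$ integrals of motion and an entropy of class
$C^{\alpha}$. For $0<\alpha<2$ it is $\lfloor n\rho\rfloor+2$, where
$\rho=2/\alpha$ for $\alpha\le1$, $\rho=2$ for $1\le\alpha\le4/3$, and
$\rho=4/\alpha-1$ for $\alpha\ge4/3$. This extends the universal
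equivalence of the Gaussian ensemble from smooth to singular entropies, at
optimal cost. In particular, exactly $2n+2$ parameters are needed to cover
the microcanonical first-order transitions.
\end{abstract}
\pacs{05.20.Gg; 05.20.-y}
\maketitle

\section{Introduction}

When the forces are of short range, the entropy is concave, and one
intensive parameter for each integral of motion is enough to recover it.
With long-range forces this is no longer so. The entropy may be nonconcave,
and then some microcanonical equilibria belong to no canonical ensemble
\cite{EHT,Tou15}. It may also have convex singularities, namely temperature
jumps and the critical and tricritical points at which they end
\cite{BMR,BB}.

Velazquez and Guzm\'an \cite{VG} proposed to base the thermodynamics of
such systems on the equivalence of the microcanonical ensemble with a
generalized canonical one. In their scheme the number of states $W$ obeys a
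scaling law $f$, and $f^{-1}(W)$ serves as the entropy. The canonical
distribution depends on the $n$ integrals of motion, taken in a suitable
representation, through a linear combination with $n$ intensive parameters.
The scaling properties were expected to select that representation, but its
existence was left as a hypothesis. Entropies adapted to the growth of
phase space have since been studied at length \cite{HT,JJT}, and
reparametrized Boltzmann factors were developed in Refs.~\cite{Toral,VG06}.

The closest rigorous result is the universal equivalence theorem of
Costeniuc, Ellis, Touchette and Turkington \cite{CETT}. For a $C^2$ entropy
with bounded second derivatives, it says that the Gaussian ensemble
reproduces all the microcanonical equilibria. That ensemble couples $n+1$
parameters to the scaled integrals $x$ and to $|x|^2$, and these observables
are the same for all systems. Smoothness cannot be dropped, because at a
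convex corner of the entropy no finite Gaussian coupling works
\cite{Tou10}.

The known remedies give up one of these two features, linearity or
independence of the system. One may adapt the observables to the system,
through a term $|x-x_0|$ placed at a known corner \cite{Tou10} or through
the entropy itself, as in multicanonical sampling \cite{BN}. One may also
let the parameters enter nonlinearly, as is allowed in the squeezed
ensembles \cite{YS}, but then the ordinary Legendre transformation has to
be replaced.

This paper shows that both features can be kept for singular entropies, and
determines the exact price in parameters for every $n$ and every degree of
H\"older regularity. To our knowledge neither the existence of such
ensembles below the smooth case nor any lower bound on their number of
parameters has been established before.

\section{Generalized canonical ensembles: their geometry and their number
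of parameters.}

We first reduce the equivalence of ensembles to a maximization problem and
state the result. We then prove the lower bound by a geometrical argument,
and finally construct self-similar observables that attain it.

\subsection{Equivalence in the thermodynamic limit.}

Let the scaled integrals $x=I/N^{\varkappa}$ take values in a compact
convex set $K\subset\R^n$ with nonempty interior. Let $W_N(U)<\infty$ be
the phase space volume of the microstates with $x\in U$. We use the {\bf
scaling postulate} of Ref.~\cite{VG} in the form
\begin{equation}
\lim_{N\to\infty}N^{-\sigma}f^{-1}[W_N(U)]=\sup_U s
\label{post}
\end{equation}
for all nonempty relatively open $U\subset K$. Here $\sigma>0$, and the
{\em entropy} $s$ (the function $\gamma_\infty$ of Ref.~\cite{VG}) is
continuous and positive. The scaling law $f:\R\to(0,\infty)$ is an
increasing homeomorphism with $f(ct)/f(t)\to\infty$ as $t\to\infty$ for
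each $c>1$. This includes exponential, stretched exponential and factorial
growth, and excludes power laws. Every continuous positive $s$ occurs, for
instance with $dW_N=f(N^\sigma s)\,dx$.

Given continuous observables $\phi:K\to\R^m$ and parameters $\beta\in\R^m$,
the {\bf generalized canonical ensemble} has the phase space density
\begin{equation}
p_{N,\beta}=\frac{1}{f\big(N^\sigma[\Psi_N(\beta)+\beta\cdot\phi(x)]\big)},
\label{ens}
\end{equation}
where $\Psi_N$ is fixed by normalization. This is a deformed exponential
family of the kind studied in Ref.~\cite{Naudts}. For $f=\exp$ it is the
Gibbs ensemble of the observables $\phi$. Its limit is governed by a
Laplace principle, of which much more general forms are known \cite{KZ}.

\medskip\noindent{\bf Lemma 1.} {\em As $N\to\infty$,
$\Psi_N(\beta)\to\Psi(\beta)=\max_K(s-\beta\cdot\phi)$. Every compact set
that contains no maximizer of $s-\beta\cdot\phi$ has probability tending to
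zero.}

\medskip\noindent{\em Proof.} Let $\vartheta$ be continuous. If
$\vartheta>s$ on a compact set $F$, cover $F$ by finitely many open sets
$U$ with $\inf_U\vartheta>\sup_Us$. Then Eq.~(\ref{post}) and the growth of
$f$ give $\int_F dW_N/f(N^\sigma\vartheta)\to0$. If $\vartheta<s$ at some
point, the integral over a small neighborhood of that point diverges for
the same reasons. The choices $\vartheta=\Psi\pm\epsilon+\beta\cdot\phi$
show that $\Psi_N\to\Psi$. If $F$ contains no maximizer, then
$\Psi-\epsilon+\beta\cdot\phi>s$ on $F$ for small $\epsilon$, and the
second claim follows. \fin

We say that $\phi$ {\bf reaches} the state $x$ if $x$ is the only maximizer
of $s-\beta\cdot\phi$ for some $\beta$. The ensemble (\ref{ens}) is then a
mixture of microcanonical ensembles that concentrates at $x$, and the
entropy is given by an ordinary Legendre transformation:
\begin{equation}
s(x)=\min_\beta\,[\Psi(\beta)+\beta\cdot\phi(x)].
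\label{leg}
\end{equation}
We say that $\phi$ {\bf misses} $x$ if $x$ is a maximizer for no $\beta$.
Neither notion depends on $f$ or on an additive constant in $s$, so we
disregard the positivity of $s$ from now on.

These are the notions of full equivalence and nonequivalence of
Refs.~\cite{EHT,CETT}. There the microcanonical equilibrium macrostates
minimize a rate function $\mathcal{I}$ under a constraint $H=x$, and the
generalized canonical ones minimize $\mathcal{I}+\beta\cdot\phi(H)$.
Minimizing first at fixed $H$ shows that the two sets coincide for some
$\beta$ if $x$ is reached, and are disjoint for all $\beta$ if $x$ is
missed.

For $0<\alpha\le1$, $C^\alpha$ denotes the H\"older class of exponent
$\alpha$, so that $\alpha=1$ means Lipschitz. For $1<\alpha\le2$ it denotes
the functions whose gradient is H\"older of exponent $\alpha-1$. Put
\begin{equation}
m_n(\alpha)=\lfloor n\rho(\alpha)\rfloor+2,\qquad
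\rho(\alpha)=
\begin{cases}
2/\alpha, & 0<\alpha\le1,\\
2, & 1\le\alpha\le4/3,\\
4/\alpha-1, & 4/3\le\alpha<2,
\end{cases}
\label{count}
\end{equation}
and $m_n(2)=n+1$.

\medskip\noindent{\bf Theorem.} {\em Let $n\ge1$ and $0<\alpha\le2$.

(i) There is a continuous map $\phi:K\to\R^{m_n(\alpha)}$ that reaches
every $x\in K$ for every entropy $s\in C^\alpha$. The parameters can be
chosen in a bounded set that depends on $s$ only through its $C^\alpha$
norm.

(ii) Let $m<m_n(\alpha)$ and let $\phi:K\to\R^m$ be continuous. Then for
almost every $x\in K$ there is an entropy $s\in C^\alpha$ for which $\phi$
misses $x$.}

\medskip
Part (i) for $\alpha=2$ is the Gaussian equivalence of Ref.~\cite{CETT}.
For $\alpha=1$ the theorem gives $2n+2$ parameters. This number is already
forced by arbitrarily weak first-order transitions on any given background,
for example one of positive temperature.

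\medskip\noindent{\bf Proposition.} {\em Let $s_0$ be Lipschitz, let
$\delta>0$, and let $\phi:K\to\R^m$ be continuous with $m\le2n+1$. Then for
almost every $x$, $\phi$ misses $x$ for one of the $n$ entropies
$s(y)=s_0(y)+\delta|y_i-x_i|$.}

\medskip
In the proofs $x$ is a base point and $y$ ranges over $K$. We write
$\Delta x=y-x$ and $\Delta F=F(y)-F(x)$. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\subsection{The geometrical obstruction.}

We prove part (ii) and the Proposition by showing that the states which are
not missed need more room in parameter space than is available. The
quadratic shift used below is Minty's \cite{Minty}, and the volume count is
modeled on Dudley's for convex bodies \cite{Dudley}. The chaining that
settles the borderline case adapts an idea from the sharp Morse--Sard
theorems \cite{Norton,Bates}.

\medskip\noindent{\bf Lemma 2.} {\em Let $g:K\to\R$ and $\psi:K\to\R^k$ be
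continuous, let $E\subset K$, and fix $a\in(0,2]$. Suppose that for each
$x\in E$ there are $b_x\in\R^k$ and $L_x>0$ such that
$u_x(y)=\Delta g+b_x\cdot\Delta\psi$ satisfies
\begin{equation}
|\Delta x|^a\le L_x\,u_x(y)\quad\text{for all }y\in K.
\label{h1}
\end{equation}
Then $E$ has measure zero in each of the following cases.

(I) Either $a<2$ and $k\le2n/a$, or $a=2$ and $k<n$.

(II) We have $1<a<2$ and $k\le r(4/a-1)+2(n-r)$ for some $r\ge1$, and for
each $x\in E$ there is an $n\times k$ matrix $A_x$ of rank $r$ with}
\begin{equation}
|\Delta x-A_x\Delta\psi|\le L_x\,u_x(y)\quad\text{for all }y\in K.
\label{h2}
\end{equation}

\noindent{\em Proof.} For $x,y\in E$,
\begin{equation}
u_x(y)+u_y(x)=(b_x-b_y)\cdot[\psi(y)-\psi(x)].
\label{mono}
\end{equation}
If $k=0$, this shows that $E$ has at most one point, so let $k\ge1$.
Replacing $g$ by $g+|\psi|^2$ and $b_x$ by $b_x-2\psi(x)$ adds
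$|\Delta\psi|^2$ to $u_x$. Hence we may assume that
\begin{equation}
|\Delta\psi|^2\le u_x(y).
\label{h3}
\end{equation}
After splitting $E$ into countably many parts, we may also assume that
$L_x\le L$ and $|b_x|\le L$, and that the nonzero singular values of $A_x$
lie in $[1/L,L]$. In case (I) put $r=0$ and $A_x=0$. Define
\[
V=r\Big(1-\frac1a\Big)+\frac{k-r}{2},\qquad
D=\begin{cases}n/a&\text{in case (I)},\\
r/a+n-r&\text{in case (II)}.\end{cases}
\]
The hypothesis on $k$ says that $V\le D$, with strict inequality if $a=2$.

\smallskip\noindent{\em Step 1: the region of parameters attached to a
state.} Let $h>0$ be small. Put $\lambda=0$ in case (I) and
$\lambda=h^{1-1/a}$ in case (II), and define
\[
T_x=\{A_x^{\sf T}p+\eta:\ |p|\le\lambda,\ |\eta|\le\sqrt h\},\qquad
R_x=b_x+T_x .
\]
The set $T_x\subset\R^k$ is convex and symmetric, and its volume is at
least $ch^V$. Its diameter tends to zero with $h$, uniformly in $x$. By
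Eq.~(\ref{h2}), for $\tau\in T_x$ and $y,z\in K$,
\begin{equation}
|\tau\cdot[\psi(y)-\psi(z)]|\le\lambda|y-z|+\sqrt h\,|\psi(y)-\psi(z)|
+L\lambda\,[u_x(y)+u_x(z)].
\label{two}
\end{equation}
Since $a/(a-1)>2$ in case (II), Young's inequality gives in both cases
\begin{equation}
\epsilon\big[\lambda(Lu)^{1/a}+\sqrt{hu}\,\big]\le\tfrac14u+C\epsilon^2h
\qquad(u\ge0,\ 0<\epsilon\le1).
\label{young}
\end{equation}
In this proof no constant depends on $h$, $\epsilon$ or $x$. Taking $z=x$,
$\epsilon=1$ and $L\lambda\le1/4$, and using Eqs.~(\ref{h1}) and
(\ref{h3}), we obtain
\begin{equation}
|\tau\cdot\Delta\psi|\le\tfrac12u_x(y)+Ch\qquad(\tau\in T_x).
\label{one}
\end{equation}

Suppose that $R_x$ meets $R_y$. Then $b_x-b_y\in T_x+T_y$, and
Eqs.~(\ref{mono}) and (\ref{one}) give $u_x(y)\le Ch$. Thus
$|y-x|\le Ch^{1/a}$. In case (II), $y$ also lies within $Ch$ of the
$r$-dimensional plane $x+\operatorname{range}A_x$. In either case, these
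points $y$ lie in a set of volume at most $Ch^D$.

\smallskip\noindent{\em Step 2: densely occupied regions.} For
$\zeta\in\R^k$ choose a minimizer $\pi(\zeta)$ of $g+\zeta\cdot\psi$ on
$K$. By Eq.~(\ref{h1}), $\pi(b_z)=z$ for $z\in E$. For $y=\pi(\zeta)$ and
any $z\in E$, minimality gives
\begin{equation}
u_z(y)\le|(\zeta-b_z)\cdot[\psi(y)-\psi(z)]|.
\label{minim}
\end{equation}
Together with Eq.~(\ref{one}), this shows that $u_x(\pi(\zeta))\le Ch$ for
all $\zeta\in R_x$.

Fix $\epsilon=1/M$ with an integer $M\ge2$, and take $h$ so small that
$\lambda\le\epsilon$. Let $z\in E$ and $\zeta$ satisfy $\zeta,b_z\in R_x$
and $\zeta-b_z\in2\epsilon T_x$, and put $y=\pi(\zeta)$. Both $u_x(y)$ and
$u_x(z)$ are at most $Ch$. We insert Eq.~(\ref{two}) in Eq.~(\ref{minim}),
use Eqs.~(\ref{h1}) and (\ref{h3}) at the base point $z$, and apply
Eq.~(\ref{young}). The result is
$u_z(y)\le\frac14u_z(y)+C\epsilon^2h$, whence
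\begin{equation}
|\pi(\zeta)-z|\le C(\epsilon^2h)^{1/a}.
\label{fine}
\end{equation}

Let $G=\{b_z:z\in E\}$. Call $x\in E$ {\em full} if
$(\zeta+\epsilon T_x)\cap R_x$ meets $G$ for every $\zeta\in R_x$. Let $x$
be full, and let $\zeta,\zeta'\in R_x$ with $\zeta-\zeta'\in\epsilon T_x$.
Then Eq.~(\ref{fine}) applies to both points with the same $z$, so
$|\pi(\zeta)-\pi(\zeta')|\le C(\epsilon^2h)^{1/a}$. Dividing the segment
from $b_x$ to any $\zeta\in R_x$ into $M$ equal steps, we get
$|\pi(\zeta)-x|\le C\epsilon^{2/a-1}h^{1/a}$.

It follows that if $x$ and $y$ are both full and $R_x$ meets $R_y$, then
$|y-x|\le C\epsilon^{2/a-1}h^{1/a}$. For such points $y$ the volume bound
of Step 1 improves to $C\epsilon^{2/a-1}h^D$.

\smallskip\noindent{\em Step 3: the remaining regions.} If $x$ is not full,
some set $(\zeta+\epsilon T_x)\cap R_x$ with $\zeta\in R_x$ avoids $G$. It
contains $\zeta+\frac\epsilon2(R_x-\zeta)$, whose interior avoids the
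closure $\overline G$. Thus $R_x\setminus\overline G$ has volume at least
$c\epsilon^kh^V$. All the $R_x$ lie in a neighborhood of the compact set
$\overline G$ whose radius tends to zero with $h$. The part of this
neighborhood outside $\overline G$ therefore has a volume $\chi(h)$ that
tends to zero.

\smallskip\noindent{\em Step 4: counting.} Choose a maximal disjoint family
of regions $R_x$ among the full points, and another among the remaining
points. The first has at most $Ch^{-V}$ members. By Step 3, the second has
at most $C\epsilon^{-k}\chi(h)h^{-V}$ members. Every $R_y$ meets a chosen
region of its own kind, so the outer measure of $E$ is at most
\[
C\,h^{D-V}\big[\epsilon^{2/a-1}+\epsilon^{-k}\chi(h)\big].
\]
Let $h\to0$ and then $\epsilon\to0$. The bound tends to zero, because
either $a<2$ and $D\ge V$, or $D>V$. \fin

\noindent{\em Proof of part (ii).} Let $E$ be the set of states that are
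missed for no $s\in C^\alpha$, and put $k=m-1$. Then $k\le n\rho(\alpha)$
if $\alpha<2$, and $k<n$ if $\alpha=2$.

Suppose first that $\alpha\le1$ or $\alpha=2$. For $x\in E$, the entropy
$s(y)=|y-x|^\alpha$ yields a vector $\beta$ with
\begin{equation}
\beta\cdot\Delta\phi\ge|\Delta x|^\alpha\quad\text{for all }y\in K.
\label{cusp}
\end{equation}
Some component $\beta_l$ is nonzero. Split $E$ according to $l$ and the
sign of $\beta_l$. On each part let $g=\operatorname{sgn}(\beta_l)\phi_l$,
and let $\psi$ consist of the other $k$ components of $\phi$. Then
$u_x=\beta\cdot\Delta\phi/|\beta_l|$ has the form required in Lemma 2, and
case (I) applies with $a=\alpha$.

Now let $1<\alpha<2$. The entropies $|y-x|^\alpha\pm(y_i-x_i)$ yield
vectors $\beta^{i\pm}$ with
$\beta^{i\pm}\cdot\Delta\phi\ge|\Delta x|^\alpha\pm\Delta x_i$. The sum
$\beta$ of these $2n$ vectors satisfies Eq.~(\ref{cusp}), and
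\[
0\le\beta^{i+}\cdot\Delta\phi-\Delta x_i
\le(\beta^{i+}+\beta^{i-})\cdot\Delta\phi\le\beta\cdot\Delta\phi .
\]
Define $g$, $\psi$ and $u_x$ from $\beta$ as before. Substituting
$\Delta g=u_x-b_x\cdot\Delta\psi$ in $\beta^{i+}\cdot\Delta\phi$ gives
Eq.~(\ref{h2}) for some matrix $A_x$. Split $E$ further according to the
rank $r$ of $A_x$. In this range $\rho=\min(2,4/\alpha-1)$, so
\[
k\le n\rho\le r(4/\alpha-1)+2(n-r).
\]
If $r\ge1$, case (II) applies with $a=\alpha$. If $r=0$, then
Eq.~(\ref{h2}) is Eq.~(\ref{h1}) with $a=1$, and case (I) applies because
$k\le2n$. \fin

\noindent{\em Proof of the Proposition.} Suppose that $x$ is missed for
none of the $n$ entropies. Averaging the corresponding parameters gives
$\beta\cdot\Delta\phi\ge\Delta s_0+(\delta/n)|\Delta x|$. Multiply $\beta$
by a number close to $1$ so as to make $\beta_m$ rational. Since $s_0$ is
Lipschitz, the inequality survives with $\delta/(2n)$ in place of
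$\delta/n$. For each rational value of $\beta_m$, apply case (I) of Lemma 2
with $a=1$, $g=\beta_m\phi_m-s_0$ and $\psi=(\phi_1,\dots,\phi_{m-1})$.
\fin

\subsection{The self-similar construction of the observables.}

The two extreme ranks in the last section suggest two constructions. For
$r=0$ we fold the space of the integrals so finely that the integrals
themselves need not be among the observables. For $r=n$ we keep them and add
a few oscillating observables.

The first construction is a one-sided variant of Assouad's snowflake
embedding \cite{Assouad}, whose relation to Whitney's critical arc
\cite{Whitney} is explained in Ref.~\cite{Haj}. It iterates the familiar
snake folding of a strip (see, for example, Ref.~\cite{Guth}). We use it
only as a tool, and prove it in the dimension that we need. Throughout,
$i_j\in\{1,\dots,n\}$ is the residue of $j$ modulo $n$.

\medskip\noindent{\bf Lemma 3.} {\em If $0<\theta<1$ and $k>n/\theta$,
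there is a continuous $\psi:K\to\R^k$ with
$|\Delta\psi|\ge c|\Delta x|^\theta$ for all $x,y\in K$.}

\medskip\noindent{\em Proof.} Let $d=k-n$. Since $\theta k>n$, we can fix
$\Lambda$ so large that $\Lambda^{1/d}>32$ and
\[
\ell^{\,\theta}\le1/Q,\qquad\text{where }\
\ell=\Lambda^{-1/n-1/d},\quad Q=32\Lambda^{1/d}.
\]

Take the vertical segments $\{4l\}\times[-\Lambda/2+\pi,\Lambda/2-\pi]$,
$l\in\Z$, and join them alternately at the top and at the bottom by
semicircles of radius $2$. Parametrize this curve $\Gamma$ by arc length,
with $\Gamma(l\Lambda)=(4l,0)$, and let $\nu$ be its unit normal. The map
$(X,Y)(t,v)=\Gamma(t)+v\nu(t)$ is a piecewise smooth homeomorphism of
$\{|v|<2\}$ onto the open $2$-neighborhood of $\Gamma$. For $|v|\le3/2$ the
singular values of its derivative lie in $[1/4,7/4]$. On the strip
$|v|\le1$ it therefore has three properties:

(a) $|X-4t/\Lambda|\le5$ and $|Y|\le\Lambda$.

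(b) It is $2$-Lipschitz.

(c) If two image points are at distance $\delta\le1$, their preimages are
at distance at most $4\delta$. Indeed, the segment between the image points
stays within $3/2$ of $\Gamma$.

Let $e_j\in\{1,\dots,d\}$ be the residue of $j$ modulo $d$. For $j\ge1$
define a map $F_j$ of $\R^n\times[-1,1]^d$ into itself which changes only
the pair $(x_{i_j},v_{e_j})$, replacing it by
\[
\big(\ell^jX(t,v_{e_j}),\ Y(t,v_{e_j})/\Lambda\big),\qquad
t=\Lambda x_{i_j}/(4\ell^j).
\]
By (a), $F_j$ moves $x_{i_j}$ by at most $5\ell^j$. Introduce the norms
\[
\|(x,v)\|_j=\max\Big\{\max_{j<l\le j+n}\Lambda^{l/n}|x_{i_l}|,\
\max_{j<l\le j+d}\Lambda^{1-l/d}|v_{e_l}|\Big\}.
\]
The norms $\|\cdot\|_{j-1}$ and $\|\cdot\|_j$ differ only on the pair
changed by $F_j$. Consider two points $\xi,\xi'$, and let $\Delta$ denote
for the moment increments between them. That pair contributes
$\Lambda^{-j/d}\max(4|\Delta t|,|\Delta v_{e_j}|)$ to $\|\Delta\xi\|_j$,
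and $\Lambda^{-j/d}\max(|\Delta X|,|\Delta Y|)$ to $\|\Delta F_j\|_{j-1}$.
Hence (b) and (c) give
\begin{align}
\|\Delta F_j\|_{j-1}&\le32\,\|\Delta\xi\|_j,\label{fw}\\
\|\Delta\xi\|_j&\le32\,\|\Delta F_j\|_{j-1}
\quad\text{if }\ \|\Delta F_j\|_{j-1}\le\tfrac12\Lambda^{-j/d}.
\label{bw}
\end{align}

By (a), $\|F_J(x,0)-(x,0)\|_{J-1}\le\Lambda^{1-J/d}$. Since
$\Lambda^{1/d}>32$, Eq.~(\ref{fw}) shows that
\[
\psi_j(x)=\lim_{J\to\infty}F_{j+1}\circ\dots\circ F_J(x,0)
\]
exists uniformly in $x$ for each $j\ge0$. These maps are continuous and
satisfy $\psi_{j-1}=F_j\circ\psi_j$. The first $n$ coordinates of
$\psi_j(x)$ differ from those of $x$ by at most
$5\sum_{l>j}\ell^l\le\ell^j$. We take $\psi=\psi_0$.

Let $x,y\in K$ and $\delta=\|\psi(y)-\psi(x)\|_0$. If
$\delta\le Q^{-J}/2$, then Eq.~(\ref{bw}) applies successively for
$j=1,\dots,J$, and gives
$\|\psi_J(y)-\psi_J(x)\|_J\le32^J\delta\le\Lambda^{-J/d}$. Hence
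$|\Delta x_i|\le3\ell^J$ for all $i$, and $|\Delta x|^\theta\le CQ^{-J}$.
If $\delta=0$ this forces $x=y$. If $0<\delta\le1/2$, the largest
admissible $J$ gives $|\Delta x|^\theta\le C\delta$. If $\delta>1/2$ the
same bound holds because $K$ is bounded. \fin

The second construction uses sums of zigzags of Takagi type. Each zigzag is
accompanied by a function that is strongly convex across its strokes. The
cost of this function at one scale is paid by the convexity gained at
coarser scales. Put
\[
\omega(t)=\min(t^2,|t|),\qquad
\omega_\Lambda(t)=\omega(\Lambda t)/\Lambda=\min(\Lambda t^2,|t|).
\]
We have $\omega(Rt)\le R^2\omega(t)$ for $R\ge1$, and hence
$\omega(t+t')\le4\omega(t)+4\omega(t')$. The same holds for
$\omega_\Lambda$. The next lemma treats a single scale. In it, $\Delta$
denotes the increment from $(t,v)$ to $(t',v')$.

\medskip\noindent{\bf Lemma 4.} {\em Let $\Lambda\ge112$ and $C_0=5000$.
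There are continuous functions $z:\R\to[0,1/2]$ and
$\kappa:\R\times[-1,1]\to\R$, with $\kappa$ bounded, which have the
following property. Put $w=z(t)+v/\Lambda$. For each $(t,v)$ and each
$q\in[-1,1]$ there are $p\in[-C_0,C_0]$ and $q'\in[-1,1]$ such that, for
all $(t',v')$,}
\begin{equation}
\Delta\kappa+p\Delta t+C_0\,\omega(\Delta t)
+C_0\Lambda\big[q'\Delta w+(\Delta w)^2\big]
\ \ge\ \frac1\Lambda\big[\omega(\Lambda\Delta t)+q\Delta v+(\Delta v)^2\big].
\label{step}
\end{equation}

\noindent{\em Proof.} Let $z(t)$ be the average of
$\operatorname{dist}(\cdot,\Z)$ over $[t-1/\Lambda,t+1/\Lambda]$. Its
derivative $\dot z$ is bounded by $1$ and is $\Lambda$-Lipschitz, so
$|\Delta z-\dot z(t)\Delta t|\le2\omega_\Lambda(\Delta t)$. We have
$\Delta v=\Lambda(\Delta w-\Delta z)$ and $|\Delta v|\le2$, so
\[
(\Delta v)^2/\Lambda\le2\omega_\Lambda(\Delta w-\Delta z)
\le8\Lambda(\Delta w)^2+8\omega_\Lambda(\Delta t).
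\]
The right side of Eq.~(\ref{step}) is therefore at most
\begin{equation}
11\,\omega_\Lambda(\Delta t)+8\Lambda(\Delta w)^2+q\Delta w
-q\dot z(t)\Delta t.
\label{rhs}
\end{equation}

Let $P$ be a continuously differentiable function of period $1$ with
$P''=\Lambda-6$ within $3/\Lambda$ of the integers and $P''=-6$ elsewhere.
It exists because this $P''$ has mean zero. Both $|P'|$ and the oscillation
of $P'$ are at most $6$. The remainder
$B(\tau,\eta)=P(\tau+\eta)-P(\tau)-P'(\tau)\eta$ thus satisfies
$B\ge-6\omega(\eta)$.

If $\operatorname{dist}(\tau,\Z)\le2/\Lambda$, then $P''+6=\Lambda$ within
$1/\Lambda$ of $\tau$, and so $B+3\eta^2\ge\omega_\Lambda(\eta)/2$. Using
this for $|\eta|\le1$ and the preceding bound for $|\eta|>1$, we find
\[
B(\tau,\eta)+7\omega(\eta)\ge
\begin{cases}
0&\text{for all }\tau,\\
\omega_\Lambda(\eta)/2&\text{if }\operatorname{dist}(\tau,\Z)\le2/\Lambda.
\end{cases}
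\]

Now $w$ is within $2/\Lambda$ of $\operatorname{dist}(t,\Z)$, so one of the
two numbers $t\pm w$ is within $2/\Lambda$ of an integer. Put
$\kappa_0=P(t+w)+P(t-w)$, and add the two inequalities with $\tau=t\pm w$
and $\eta=\Delta t\pm\Delta w$. For these values of $\eta$,
\[
\omega(\eta)\le4\omega(\Delta t)+4(\Delta w)^2,\qquad
\omega_\Lambda(\eta)\ge\tfrac14\omega_\Lambda(\Delta t)-\Lambda(\Delta w)^2 .
\]
Since $56+\Lambda/2\le\Lambda$, we obtain
\[
\tfrac18\,\omega_\Lambda(\Delta t)\le\Delta\kappa_0-c_+\Delta t-c_-\Delta w
+56\,\omega(\Delta t)+\Lambda(\Delta w)^2,
\]
where $c_\pm=P'(t+w)\pm P'(t-w)$ and $|c_\pm|\le12$. Inserting this in
Eq.~(\ref{rhs}) proves Eq.~(\ref{step}), with $\kappa=88\kappa_0$,
$p=-88c_+-q\dot z(t)$ and $q'=(q-88c_-)/(C_0\Lambda)$. \fin

\noindent{\bf Lemma 5.} {\em Let $1\le k\le n$ and $\alpha>4n/(2n+k)$.
There are continuous functions $w_1,\dots,w_k,g$ on $K$ such that
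$\phi=(x,w_1,\dots,w_k,g)$ satisfies Eq.~(\ref{cusp}) at every $x\in K$,
with $\beta=\beta(x)$ bounded uniformly in $x$.}

\medskip\noindent{\em Proof.} For $\Lambda\ge112$ and $j\ge1$ define
\[
R^2=\frac{(C_0\Lambda^2)^{n/k}}{2C_0\Lambda},\qquad
\ell_j=(\Lambda R)^{-j/n},\qquad \mu_j=(C_0\Lambda^2)^{-j/k}.
\]
Since $k\le n$, we have $R\ge1$. Moreover $\mu_j=\ell_j^{\,a}$, where
\[
a=\frac{(n/k)\ln(C_0\Lambda^2)}{\ln(\Lambda R)}\ \longrightarrow\
\frac{4n}{2n+k}\ge\frac43\qquad(\Lambda\to\infty).
\]
Fix $\Lambda$ so that $1<a<\alpha$, and set
\begin{equation}
t_j=\frac{x_{i_j}}{\ell_j},\qquad
w_j=\sum_{l=0}^\infty\Lambda^{-l}z(t_{j+lk}),\qquad
\kappa_j=\kappa(t_j,w_{j+k}).
\end{equation}
These functions are continuous, $0\le w_j\le1$, and
$w_j=z(t_j)+w_{j+k}/\Lambda$.

Fix $x\in K$ and $J>n$, and put $q_j=0$ for $j>J$. For $j=J,J-1,\dots,1$,
apply Lemma 4 at $(t,v)=(t_j(x),w_{j+k}(x))$ with $q=q_{j+k}$, and call the
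resulting numbers $p_j$ and $q_j$. They do not depend on $y$. Write
$Q_j=q_j\Delta w_j+(\Delta w_j)^2$. The scales were chosen so that
\[
\mu_j/\Lambda=C_0\Lambda\mu_{j+k}=2C_0R^2\mu_{j+n},\qquad
\omega(\Delta t_{j+n})=\omega(R\Lambda\Delta t_j)\le R^2\omega(\Lambda\Delta t_j).
\]
Multiplying Eq.~(\ref{step}) by $\mu_j$ therefore gives
\[
\mu_j(\Delta\kappa_j+p_j\Delta t_j)+C_0\mu_j\omega(\Delta t_j)
+C_0\Lambda\mu_jQ_j
\ \ge\ 2C_0\mu_{j+n}\omega(\Delta t_{j+n})+C_0\Lambda\mu_{j+k}Q_{j+k}.
\]
Sum over $j\le J$. The terms $Q_j$ telescope, and $Q_j\ge0$ for $j>J$.
Using $\omega(t)\le t^2$ for the terms with $j\le n$, we get
\begin{equation}
\sum_{j\le J}\mu_j(\Delta\kappa_j+p_j\Delta t_j)
+2C_0\sum_{j\le n}\mu_j(\Delta t_j)^2+C_0\Lambda\sum_{j\le k}\mu_jQ_j
\ \ge\ C_0\sum_{j\le J}\mu_j\omega(\Delta t_j).
\label{sum}
\end{equation}

Define the continuous function
\begin{equation}
g=\sum_{j=1}^\infty\mu_j\kappa_j+2C_0\sum_{j\le n}\mu_jt_j^2
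+C_0\Lambda\sum_{j\le k}\mu_jw_j^2 .
\end{equation}
Expand the squares in Eq.~(\ref{sum}) by means of
$(\Delta F)^2=\Delta(F^2)-2F(x)\Delta F$. The coefficients of $\Delta x$
and of $\Delta w_1,\dots,\Delta w_k$ are bounded uniformly in $x$ and $J$,
because $|q_j|\le1$, $|p_j|\le C_0$ and
$\sum\mu_j/\ell_j=\sum\ell_j^{\,a-1}<\infty$. They converge along a
subsequence of values of $J$. In the limit we obtain a bounded $\beta(x)$
with
\[
\beta(x)\cdot\Delta\phi\ \ge\
C_0\sum_{j=1}^\infty\ell_j^{\,a}\,\omega(\Delta x_{i_j}/\ell_j)
\quad\text{for all }y\in K.
\]
For $y\ne x$, choose $i$ with $|\Delta x_i|\ge|\Delta x|/\sqrt n$, and then
the least $j$ with $i_j=i$ and $\ell_j\le|\Delta x_i|$. Since $K$ is
bounded, $\ell_j\ge c|\Delta x|$. This term alone is at least
$c|\Delta x|^a$, and hence at least $c|\Delta x|^\alpha$. Dividing
$\beta(x)$ by $c$ gives Eq.~(\ref{cusp}). \fin

\noindent{\em Proof of part (i).} Let $\alpha\le1$. Take $\psi$ from Lemma
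3 with $\theta=\alpha/2$ and $k=\lfloor2n/\alpha\rfloor+1$, and put
$\phi=(\psi,|\psi|^2)$. This map has $m_n(\alpha)$ components. Since
$(-2\psi(x),1)\cdot\Delta\phi=|\Delta\psi|^2$, Eq.~(\ref{cusp}) holds with
a bounded $\beta(x)$. If $\Delta s\le L|\Delta x|^\alpha$, the parameter
$\beta=(L+1)\beta(x)$ gives
\begin{equation}
\Delta(s-\beta\cdot\phi)\le-|\Delta x|^\alpha,
\label{gap}
\end{equation}
so $x$ is reached.

For $1<\alpha\le4/3$ the entropy is Lipschitz, and the map just constructed
for $\alpha=1$ has the required $2n+2$ components.

For $4/3<\alpha<2$ put $k=\lfloor4n/\alpha\rfloor-2n+1$. Then $1\le k\le n$
and $\alpha>4n/(2n+k)$, so Lemma 5 gives a map $\phi$ with
$n+k+1=m_n(\alpha)$ components. For $\alpha=2$ take $\phi=(x,|x|^2)$. In
both cases Eq.~(\ref{cusp}) holds with a bounded $\beta(x)$, and
$\Delta s\le\nabla s(x)\cdot\Delta x+L|\Delta x|^\alpha$. Adding
$\nabla s(x)$ to the first $n$ components of $(L+1)\beta(x)$ gives
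Eq.~(\ref{gap}) again. \fin

The proof uses only an upper bound on $\Delta s$ at the point $x$. For a
continuous entropy such a bound holds on all of $K$ as soon as it holds
near $x$. Hence the same observables reach every state near which $s$ is of
class $C^\alpha$, even if its slope diverges at the boundary of $K$.

As an illustration, let the energy be the only integral. The standard
singularities of the microcanonical entropy \cite{BB} have the following
Landau forms, where $t=y-x$ and $M$ is an order parameter:
\begin{center}
\begin{tabular}{llcc}
\hline\hline
State & Singular part of $s$ & \ $\alpha$\ \ & $m_1(\alpha)$\\
\hline
Regular & none & $2$ & $2$\\
Tricritical point & $\max_M(tM^2-M^6)\propto\max(t,0)^{3/2}$\ \ & $3/2$ & $3$\\
Critical point & $\max_M(tM-M^4)\propto|t|^{4/3}$ & $4/3$ & $4$\\
Temperature jump\ \ & $|t|$ & $1$ & $4$\\
\hline\hline
\end{tabular}
\end{center}
The last column is the count for the whole class $C^\alpha$. The exponent
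of the critical point lies exactly at the end of the plateau in
Eq.~(\ref{count}), so its class costs as much as that of a temperature
jump.

\section{Conclusions}

For every rapidly growing scaling law and every H\"older class of
entropies, there is one finite set of observables whose canonical ensemble
is equivalent to the microcanonical ensemble at all states of all systems.
The generalized Boltzmann entropy of Ref.~\cite{VG} is then recovered by
the ordinary Legendre transformation (\ref{leg}). The least number of
parameters is $m_n(\alpha)$. It always exceeds $n$, so no reparametrization
of the $n$ integrals chosen from the scaling laws alone can serve for all
these systems. The $n+1$ parameters of the Gaussian ensemble are optimal
for smooth entropies, and $2n+2$ are optimal once first-order transitions
are admitted. Since $m_n(\alpha)\to\infty$ as $\alpha\to0$, no finite number
serves for all continuous entropies.

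The lower bounds concern finite parameters that enter linearly, and
observables chosen before the entropy is known. A single known entropy is
always handled by $\phi=(x,s+|x|^2)$. The observables constructed here are
fractal, and we make no claim about their numerical convenience. Some
roughness is unavoidable: by Eq.~(\ref{cusp}) with $\alpha=1$, a map $\phi$
that reaches all states of all Lipschitz entropies is differentiable at no
interior point of $K$.

\end{document}
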